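# Meet Irreducible Ideals by Nested Intervals

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Donsig, Hopenwasser, Hudson, Lamoureux and Solel [DHHLS] which describes the meet irreducible ideals of a strongly maximal TAF algebra. Here *ideal* means closed two-sided ideal, and an ideal is *meet irreducible* if it is not the intersection of two strictly larger ideals. If $P$ is the spectrum of the algebra, the theorem says that the meet irreducible ideals are exactly those with support $P\setminus\overline{P\cap(I\times I)}$, where $I$ is an interval in a single orbit (Theorem 1.1). We also recover the two companion results of [DHHLS]. Each such ideal is the kernel of a nest representation on $\ell^2(I)$ (Theorem 2.1), and the proper ones are the ideals associated with MI-chains (Theorem 3.1).

The difficulty lies in finding $I$. In [DHHLS] this takes two stages. First, an MI-chain is extracted from minimal sets of matrix units in the finite dimensional subalgebras. Then a sequence of subordinates selects an orbit, $I$ is defined by a membership condition on finite dimensional ideals, and separate arguments show that $I$ is an interval and that it gives the right ideal. Davidson, Katsoulis and Peters [DKP] later reached MI-chains and nest representations by another route, which uses the computation in [DK] of the C\*-envelope of a quotient and the primitivity of separable prime C\*-algebras. Following partial results in [HPP], they also proved that the kernel of any bounded nest representation is meet irreducible.

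The proof below works inside the closed set $F$ complementary to the support of the ideal. One induction and one use of compactness give points $(x_n,y_n)\in F$ for which the intervals $[x_n,y_n]$ increase, and $I$ is the union of these intervals. It is then immediate that $I$ is an interval and that it gives the right ideal. Neither the ideal structure of the finite dimensional subalgebras nor the C\*-envelope of a quotient is needed.

Two of the ideas are borrowed. Sequences of matrix units, each in the ideal generated by its predecessor, come from [L] and [DHHLS]. Running through a countable base and then appealing to compactness adapts the Baire category argument which shows that an irreducible closed invariant set is an orbit closure (see [SW, Lemma 2.1]). An argument of the same kind gives Dixmier's theorem on prime ideals [D].

## 0. Coordinates & Ideal Sets

Let $A=\varinjlim A_k$ be a strongly maximal triangular subalgebra of a unital AF C\*-algebra $B=\varinjlim B_k$, where $A_k$ is maximal triangular in the finite dimensional algebra $B_k$. Fix matrix units for the $B_k$ so that $A_k$ is spanned by those it contains and each matrix unit of $B_k$ is a sum of matrix units of $B_{k+1}$, its *subordinates*. Unless we say otherwise, matrix units belong to $A$.

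Let $X$ be the maximal ideal space of $A\cap A^*$. A matrix unit $e$ of $B$ induces a homeomorphism between clopen subsets of $X$, with graph $\hat e$. The union of these graphs is a topological equivalence relation $G$, whose classes are the *orbits*. The *spectrum* $P$ is the union of the graphs of the matrix units of $A$. We write $x\le y$ for $(x,y)\in P$; this orders each orbit totally. Closures are taken in the topology of $G$.

We need only the following standard facts about coordinates, for which see [MS] and [P].

1. Each $\hat e$ is compact and open, and both coordinate projections are homeomorphisms of $\hat e$ onto their images. The graph of $ef$ is the composite relation $\hat e\circ\hat f$, and $\hat e$ is the disjoint union of the graphs of the subordinates of $e$.
2. Given a point of $P$, for each large $k$ exactly one matrix unit of $A_k$ has a graph containing it. These graphs decrease with $k$ and form a neighborhood base at the point.
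3. An *ideal set* is an open set $\sigma\subseteq P$ with $P\circ\sigma\circ P\subseteq\sigma$. The map sending an ideal $\mathcal J$ to its *support* $\bigcup\{\hat e: e\in\mathcal J\}$ is a lattice isomorphism of the ideals onto the ideal sets. A matrix unit lies in $\mathcal J$ if and only if its graph lies in the support of $\mathcal J$.

By (3), an ideal is meet irreducible exactly when its support is meet irreducible among ideal sets.

**Notation.** Say that $(u,v)$ *encloses* $(x,y)$ if $u\le x\le y\le v$. For $U\subseteq P$, let $\langle U\rangle=P\circ U\circ P$ be the set of points which enclose a point of $U$.

If $U$ is open, then $\langle U\rangle$ is a union of open sets of the form $\hat a\circ\hat e\circ\hat b$, so it is the smallest ideal set containing $U$. Note also that the complement in $P$ of an ideal set contains every point enclosed by one of its points.

## 1. Intervals and Meet Irreducible Ideals

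In the upper triangular matrices, a meet irreducible ideal consists of the matrices which vanish on a diagonal block $I\times I$. In general, an *interval* is a subset $I$ of an orbit such that $x\le y\le z$ and $x,z\in I$ imply $y\in I$. As in the proof of [DHHLS, Theorem 2.3], it need not have endpoints. We allow $I=\varnothing$, which accounts for the improper ideal. Put
$$\sigma_I=P\setminus\overline{P\cap(I\times I)}.$$
Thus $\sigma_I$ is the largest open subset of $P$ which misses $I\times I$.

**Theorem 1.1** ([DHHLS, Theorems 2.1 and 2.3]). *For every interval $I$, the set $\sigma_I$ is a meet irreducible ideal set. Conversely, every meet irreducible ideal set equals $\sigma_I$ for some interval $I$.*

*Proof.* A point of $I\times I$ encloses only points of $I\times I$. Hence the open set $\langle\sigma_I\rangle$ misses $I\times I$, so it equals $\sigma_I$, and $\sigma_I$ is an ideal set. If $\tau_1$ and $\tau_2$ are strictly larger ideal sets, there are points $(x_i,y_i)\in\tau_i\cap(I\times I)$. The point $(\min\{x_1,x_2\},\max\{y_1,y_2\})$ of $I\times I$ encloses both, so it lies in $\tau_1\cap\tau_2$. Thus $\tau_1\cap\tau_2\ne\sigma_I$.

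For the converse, let $\sigma\neq P$ be a meet irreducible ideal set and put $F=P\setminus\sigma$. List the matrix units whose graphs meet $F$ as $e_1,e_2,\dots$, with repetitions allowed. We choose matrix units $f_n,a_n,b_n$ such that
$$\hat f_n\cap F\ne\varnothing,\qquad \hat f_n\subseteq\langle\hat e_n\rangle,\qquad f_{n+1}=a_nf_nb_n .$$
Start with $f_1=e_1$. Given $f_n$, the ideal sets $\sigma\cup\langle\hat f_n\rangle$ and $\sigma\cup\langle\hat e_{n+1}\rangle$ are strictly larger than $\sigma$, and hence so is their intersection. So some $(u,v)\in F\cap\langle\hat e_{n+1}\rangle$ encloses a point $(x,y)\in\hat f_n$. Let $a_n$ and $b_n$ be the matrix units of $A_k$ whose graphs contain $(u,x)$ and $(y,v)$. For large $k$, the product $f_{n+1}=a_nf_nb_n$ is the matrix unit of $A_k$ whose graph contains $(u,v)$, and by (2) this graph lies in the open set $\langle\hat e_{n+1}\rangle$.

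The sets $K_n=\hat f_n\cap F$ are compact and nonempty. Each $(u,v)\in K_{n+1}$ factors uniquely as
$$(u,v)=(u,x)\circ(x,y)\circ(y,v)\in\hat a_n\circ\hat f_n\circ\hat b_n .$$
The middle factor is enclosed by $(u,v)$, so it lies in $F$. By (1), $\phi_n(u,v)=(x,y)$ defines a continuous injection $\phi_n\colon K_{n+1}\to K_n$. Take a point common to the compact sets
$$K_1\supseteq\phi_1(K_2)\supseteq\phi_1\phi_2(K_3)\supseteq\cdots,$$
and let $(x_n,y_n)$ be its preimage in $K_n$. Then $\phi_n(x_{n+1},y_{n+1})=(x_n,y_n)$, so
$$\cdots\le x_2\le x_1\le y_1\le y_2\le\cdots,$$
and $I=\bigcup_n\{z: x_n\le z\le y_n\}$ is an interval.

Every point of $P\cap(I\times I)$ is enclosed by some $(x_n,y_n)\in F$, and so lies in $F$. Every $\hat e_n$ meets $I\times I$, because $(x_n,y_n)\in\langle\hat e_n\rangle$ encloses a point of $\hat e_n$. By (2), each neighborhood of a point of $F$ contains some $\hat e_n$. Therefore $P\cap(I\times I)$ is dense in the closed set $F$, which says that $\sigma=\sigma_I$. ∎

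**Remark.** The order on an orbit needed to be total only when we formed a minimum and a maximum. So the same proof applies to every TAF algebra, strongly maximal or not, provided that an interval is also required to contain an upper bound and a lower bound for any two of its points. The set $I$ constructed above has this property.

## 2. Nest Representations

A bounded representation is a *nest representation* if its closed invariant subspaces are totally ordered by inclusion. The representation below is the one used in [DHHLS]. We obtain it as a compression.

**Theorem 2.1** ([DHHLS, Theorem 2.4]). *The ideal with support $\sigma_I$ is the kernel of a contractive nest representation of $A$ on $\ell^2(I)$. In particular, every meet irreducible ideal is the kernel of a nest representation.*

*Proof.* Let $O$ be an orbit containing $I$, and let $\{\delta_x\}$ be the standard basis of $\ell^2(O)$. For a matrix unit $e$ of $B$, set $\rho(e)\delta_y=\delta_x$ if $(x,y)\in\hat e$, and $\rho(e)\delta_y=0$ if there is no such $x$. This defines compatible \*-representations of the $B_k$, and hence a \*-representation $\rho$ of $B$.

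For $a\in A$, let $\pi(a)$ be the compression of $\rho(a)$ to $\ell^2(I)$. Suppose that $e,f$ are matrix units of $A$, that $(x,y)\in\hat e$ and $(y,z)\in\hat f$, and that $x,z\in I$. Then $y\in I$. Hence $\pi(ef)=\pi(e)\pi(f)$, and $\pi$ is a contractive representation. Moreover, $\pi(e)=0$ exactly when $\hat e$ misses $I\times I$, that is, when $\hat e\subseteq\sigma_I$. So $\ker\pi$ has support $\sigma_I$.

Let $x\le y$ in $I$, and let $h_k$ be the matrix unit of $A_k$ whose graph contains $(x,y)$. Then $\pi(h_k)\delta_y=\delta_x$. By (2), for each $w\ne y$ we have $\pi(h_k)\delta_w=0$ once $k$ is large. Thus $\pi(h_k)\xi\to\xi(y)\delta_x$ for all $\xi\in\ell^2(I)$. A closed invariant subspace containing a vector $\xi$ with $\xi(y)\ne0$ therefore contains $\delta_x$ for every $x\le y$ in $I$. So each closed invariant subspace is $\ell^2(S)$ for an initial segment $S$ of $I$, and these subspaces are totally ordered. ∎

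## 3. MI-chains

An *MI-chain* is a sequence of matrix units $g_k\in A_k$, $k\ge N$, such that $g_{k+1}$ lies in the ideal of $A_{k+1}$ generated by $g_k$. Equivalently, $g_{k+1}=ag_kb$ for some matrix units $a,b\in A_{k+1}$. The *associated ideal* is the join of all ideals of $A$ which contain no $g_k$. A *contraction* of the presentation $(A_k)$ is a subsequence of it.

**Theorem 3.1** ([DHHLS, Theorem 1.2]). *The ideal associated with an MI-chain is the largest ideal containing no term of the chain, and it is meet irreducible. Every proper meet irreducible ideal is associated with an MI-chain in some contraction of the given presentation.*

*Proof.* Let $\mathcal J$ be associated with $(g_k)$, and suppose that some $g_k$ lies in $\mathcal J$. By (3), the compact set $\hat g_k$ is covered by the graphs of finitely many matrix units, each belonging to an ideal which contains no term of the chain. So, for large $m$, each subordinate of $g_k$ in $A_m$ belongs to such an ideal. But $g_m=asb$ for one of these subordinates $s$ and some $a,b\in A_m$, a contradiction. Thus $\mathcal J$ contains no term. Any two strictly larger ideals each contain a tail of the chain, so their intersection is not $\mathcal J$.

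Now let $\mathcal J$ be proper and meet irreducible. Take $e_n$ and $f_n$ from the proof of Theorem 1.1, increasing $k$ at each step. Then $(f_n)$ is an MI-chain in a contraction, and no $f_n$ lies in $\mathcal J$. An ideal not contained in $\mathcal J$ contains some $e_n$, and hence contains $f_n$, since $\hat f_n\subseteq\langle\hat e_n\rangle$. So $\mathcal J$ is the ideal associated with $(f_n)$. ∎
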